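# The Gaussian CEO problem with inter-block memory: sum rate via colored test channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gauss-Markov source is tracked from the messages of $K$ isolated observers, each of which sees it in white Gaussian noise and encodes one long block per time step. Kostina and Hassibi introduced this problem and stated a formula for its minimum sum rate. We show that the formula fails for every stable source with memory once $K\ge2$.

For identical observation channels, we determine the minimum sum rate explicitly, for all $K$, all distortions, and both stable and unstable sources. At a finite horizon, we determine it for an arbitrary nondegenerate vector Gaussian process. For unequal channels, our explicit expression is a lower bound that is exact above a distortion threshold and asymptotically tight at high resolution. A convex program gives the sum rate to within half a bit at every distortion, whatever the number of observers. We also bound the rate loss due to isolated observers at all distortions.

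The converse turns the causal distortion constraint into a frequency-weighted constraint on the smoothing error. The weight and the optimal decoder come from the same spectral factor.

## I. Introduction

In the CEO problem with inter-block memory [1], a source emits a block $X_i\in\mathbb R^n$ at time $i$, and observer $k$ sees a noisy version $Y_i^k$:

$$X_{i+1}=aX_i+V_i,\qquad Y_i^k=\sqrt{g_k}\,X_i+W_i^k,\qquad k=1,\dots,K. \tag{1}$$

The vectors $X_1,V_i,W_i^k$ are independent, with $X_1\sim\mathcal N(0,\sigma_1^2I)$, $\sigma_1^2>0$, and $V_i,W_i^k\sim\mathcal N(0,I)$. In the notation of [1], $g_k=\sigma_{\mathsf V}^2/\sigma_{\mathsf W_k}^2\in(0,\infty)$, and distortion is measured in units of $\sigma_{\mathsf V}^2$. At time $i$, every observer sends a message based on its own observations so far, and the decoder estimates $X_i$ from all messages so far. We seek the least sum rate $R_{\rm CEO}(d)$ compatible with long-run mean squared error $d$.

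The one-shot problem is due to Berger et al. [2]. Its Gaussian version was solved by Oohama [3], [4] and Prabhakaran et al. [5], and Chen et al. [6] expressed the sum rate through waterfilling. Wang et al. [7] proved the sum-rate converse using a semidefinite order between error covariance matrices. Ekrem and Ulukus [8] and Wang and Chen [9] gave outer bounds for vector sources.

With a single causal encoder, the rate-distortion function was found by Gorbunov and Pinsker [10] for a directly observed source, and in [11] for a noisy observation. Li and Kim [12] add side information at the decoder. With several encoders, Jung et al. [13] optimize a particular quantization scheme that uses feedback. Li et al. [14] prove directed information lower bounds, which for the sum rate reduce to the bound for a joint encoder.

The closest work is that of Kostina and Hassibi [1]. They extended the Berger-Tung inner bound to the causal setting, a result we use, and stated a formula for $R_{\rm CEO}(d)$ [1, Th. 4]. Its derivation fuses the observers' Kalman estimates as if their histories were independent given the current state. The histories are independent only given the whole trajectory, an effect known as track-to-track correlation [15]. Proposition 1 below shows that the formula is incorrect whenever $0<|a|<1$ and $K\ge2$. We know of no other characterization for a source with memory and two or more noisy rate-limited observers.

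Our first contribution is the exact sum rate for identical observers at any finite horizon (Theorem 1). The source may be any nondegenerate vector Gaussian process, so state-space models are included.

Our second and main contribution is an explicit solution for the source (1) (Theorem 2). For identical channels,

$$R_{\rm CEO}(d)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{|1-ae^{\mathrm j\omega}|^2+x(\omega)}{\bigl(1-x(\omega)/(Kg_1)\bigr)^K}\,d\omega,$$

where $x(\omega)$ solves a quadratic equation whose one parameter is set by $d$ (Corollary 1). For unequal channels, the corresponding expression is exact above a distortion threshold and asymptotically tight at high resolution. Below the threshold we do not obtain the exact sum rate, but we locate it to within half a bit in total (Theorem 3).

Our third contribution concerns the rate loss bound [1, Th. 5], whose published proof relies on [1, Th. 4]. We prove it without its restriction on $d$, and show that it is strict when the source has memory (Theorem 4).

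Section II treats the finite horizon, Section III the Gauss-Markov source, and Section IV the rate loss.

*Notation:* Logarithms are natural, and $[t]=\{1,\dots,t\}$. On random variables, subscripts index time and superscripts index observers; an omitted index means the whole collection. The semidefinite order is $\preceq$. We write $\langle h\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}h(\omega)\,d\omega$, evaluating functions of $z$ at $z=e^{\mathrm j\omega}$. The space $H^2$ consists of power series with real square-summable coefficients, and $\|\beta\|^2=\langle|\beta|^2\rangle$.

## II. Sum rate via information matrices

### A. Overview

We describe a code by the information that each observer has revealed up to each time. This leads to an outer bound (Lemma 1) and an inner bound (Lemma 2) for arbitrary Gaussian observers. The two meet when the observers are identical.

### B. Operational problem setting

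In this section, $\mathsf X=(\mathsf X_1,\dots,\mathsf X_t)\sim\mathcal N(0,P^{-1})$, where $\mathsf X_i\in\mathbb R^m$ and $P\succ0$ is arbitrary. The observations are

$$\mathsf Y_i^k=C_k\mathsf X_i+\mathsf W_i^k,$$

with independent standard Gaussian noise vectors. We set $\mathbf C_k=I_t\otimes C_k$. The arrays $(X,Y,W)$ consist of $n$ independent copies of $(\mathsf X,\mathsf Y,\mathsf W)$, indexed by $\ell\in[n]$.

**Definition 1.** In a *causal CEO code*, the message $B_i^k\in[M_i^k]$ is a function of $Y^k_{[i]}$ and of observer $k$'s private randomness. The estimate $\hat X_i$ is a function of $B_{[i]}$. The sum rate and the distortion are

$$\frac1{nt}\sum_{i,k}\log M_i^k\qquad\text{and}\qquad\frac1{nt}\sum_i\mathbb E\|X_i-\hat X_i\|^2 .$$

The function $R_t(d)$ is the infimum of the $R$ such that, for every $\gamma>0$ and all large $n$, some code has sum rate at most $R$ and distortion at most $d+\gamma$.

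We use one coding theorem, the inner bound in [1, Th. 1]. Suppose that each $\mathsf U_i^k$ is generated from $(\mathsf Y^k_{[i]},\mathsf U^k_{[i-1]})$ with private randomness, and that $\frac1t\sum_i\mathbb E\|\mathsf X_i-\mathbb E[\mathsf X_i|\mathsf U_{[i]}]\|^2\le d$. Then

$$R_t(d)\le\frac1t\sum_{i=1}^tI(\mathsf Y_{[i]};\mathsf U_i\mid\mathsf U_{[i-1]}). \tag{2}$$

This bound does not depend on [1, Th. 4].

### C. Sum rate for identical observers

**Definition 2.** A *chain* for observer $k$ is a sequence of symmetric matrices

$$0=\Theta_0^k\preceq\Theta_1^k\preceq\dots\preceq\Theta_t^k\prec I,$$

indexed by the coordinates of $\mathsf Y^k$, such that $\Theta_i^k$ vanishes outside the rows and columns of times $1,\dots,i$.

For a family $\Theta$ of $K$ chains, put

$$J_i=P+\sum_k\mathbf C_k^{\mathsf T}\Theta_i^k\mathbf C_k,$$

$$\mathcal D(\Theta)=\frac1t\sum_i\operatorname{tr}[J_i^{-1}]_{ii},\qquad \mathcal Q(\Theta)=-\frac1{2t}\sum_k\log\det(I-\Theta_t^k),$$

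where $[\,\cdot\,]_{ii}$ is the diagonal block of time $i$. The sets $\{\mathcal Q\le c\}$ are compact.

**Theorem 1** (Identical observers, finite horizon). *If $C_1=\dots=C_K$ has full row rank, then*

$$R_t(d)=\min\Big\{\frac1{2t}\log\frac{\det J_t}{\det P}+\mathcal Q(\Theta)\ :\ \Theta^1=\dots=\Theta^K,\ \mathcal D(\Theta)\le d\Big\}, \tag{3}$$

*where the minimum of the empty set is $+\infty$.*

### D. Theorem 1: proof of converse

For an array $Z$ with columns $Z(\ell)$, let $\operatorname{cov}(Z|T)$ be the covariance matrix of $Z(\ell)-\mathbb E[Z(\ell)|T]$, averaged over $\ell\in[n]$. The next lemma is a causal version of the semidefinite order of [7]; see also [8], [9].

**Lemma 1.** *Let the $C_k$ be arbitrary. For a code of sum rate $R$, define*

$$D_i=\operatorname{cov}(X|B_{[i]}),\qquad\Theta_i^k=I-\operatorname{cov}(W^k|X,B_{[i]}).$$

*Then each $\Theta^k$ is a chain, $P^{-1}=D_0\succeq\dots\succeq D_t\succ0$, and*

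$$D_i^{-1}\preceq J_i, \tag{4}$$

$$R\ge-\frac1{2t}\log\det(PD_t)+\mathcal Q(\Theta). \tag{5}$$

*Proof.* Since $X,W^1,\dots,W^K$ are independent,

$$ntR\ge I(X,W;B)\ge I(X;B)+\sum_kI(W^k;X,B).$$

If $Z$ has i.i.d. $\mathcal N(0,\Sigma)$ columns, the maximum entropy property of the Gaussian law and the concavity of $\log\det$ give

$$I(Z;T)\ge\frac n2\log\frac{\det\Sigma}{\det\operatorname{cov}(Z|T)}.$$

This proves (5). Since $R$ is finite, it also gives $D_t\succ0$ and $\Theta_t^k\prec I$. Both monotonicity claims hold because conditioning reduces the error covariance.

Fix $i$ and let $\hat W^k=\mathbb E[W^k|X,B_{[i]}]$. Then $\Theta_i^k$ is the averaged covariance of the columns of $\hat W^k$. The noise after time $i$ is independent of $(X,B_{[i]})$, so the corresponding coordinates of $\hat W^k$ vanish. Hence $\Theta^k$ is a chain.

To prove (4), consider

$$\xi(\ell)=PX(\ell)-\sum_k\mathbf C_k^{\mathsf T}W^k(\ell).$$

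We have $\mathbb E[\xi(\ell)Y^k(\ell)^{\mathsf T}]=\mathbf C_k^{\mathsf T}-\mathbf C_k^{\mathsf T}=0$. Thus $\xi$ is independent of $Y$, and therefore of $B$. Put

$$e(\ell)=X(\ell)-\mathbb E[X(\ell)|B_{[i]}],$$

$$\hat\xi(\ell)=\mathbb E[\xi(\ell)|X,B_{[i]}]=PX(\ell)-\sum_k\mathbf C_k^{\mathsf T}\hat W^k(\ell).$$

Then, for each $\ell$, $\mathbb E[\hat\xi e^{\mathsf T}]=\mathbb E[\xi e^{\mathsf T}]=\mathbb E[\xi X^{\mathsf T}]=I$.

Each $\hat W^k$ is uncorrelated with $X$. Given $X$, the pairs $(W^k,B^k_{[i]})$ are independent across $k$, so the $W^k$ remain independent given $(X,B_{[i]})$. For $k\ne k'$ this yields

$$\mathbb E[\hat W^k(\ell)\hat W^{k'}(\ell)^{\mathsf T}]=\mathbb E[W^k(\ell)W^{k'}(\ell)^{\mathsf T}]=0 .$$

The averaged covariance of $(e,\hat\xi)$ is therefore $\begin{bmatrix}D_i&I\\I&J_i\end{bmatrix}\succeq0$. Taking a Schur complement gives (4). ∎

Now let $\mathbf C_k=\mathbf C$ for all $k$, and let $\mathbf C^+$ be a right inverse of $\mathbf C$. Given a code, define

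$$\bar\Theta_i=\frac1K\sum_k\Theta_i^k,\qquad\tilde\Theta_i=\frac1K(\mathbf C^+)^{\mathsf T}(D_i^{-1}-P)\mathbf C^+ .$$

Lemma 1 gives $0\preceq D_i^{-1}-P\preceq K\mathbf C^{\mathsf T}\bar\Theta_i\mathbf C$. This has two consequences.

- We have $0\preceq\tilde\Theta_i\preceq\bar\Theta_i$. Since $\tilde\Theta_i$ is also nondecreasing in $i$, it is a chain.
- The matrix $D_i^{-1}-P$ annihilates $\ker\mathbf C$, which contains the range of $I-\mathbf C^+\mathbf C$. Hence $P+K\mathbf C^{\mathsf T}\tilde\Theta_i\mathbf C=D_i^{-1}$.

Assign the chain $\tilde\Theta$ to every observer. Its $\mathcal D$ is at most the distortion of the code. By the monotonicity and concavity of $\log\det$, its $\mathcal Q$ is at most $\mathcal Q(\Theta)$. By (5), its objective value in (3) is at most $R$. Letting $\gamma\downarrow0$ and using compactness completes the converse. ∎

### E. Theorem 1: proof of achievability

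**Lemma 2.** *For arbitrary $C_k$ and any chains with $\mathcal D(\Theta)\le d$,*

$$R_t(d)\le\frac1{2t}\log\frac{\det J_t}{\det P}+\mathcal Q(\Theta).$$

*Proof.* The matrices $\Lambda_i^k=(I-\Theta_i^k)^{-1}-I$ are nondecreasing in $i$ and supported on times $1,\dots,i$. With independent standard Gaussian vectors $\mathsf Z_i^k$, set

$$\mathsf U_i^k=(\Lambda_i^k-\Lambda_{i-1}^k)^{1/2}\,\mathsf Y^k+\mathsf Z_i^k .$$

This depends on $\mathsf Y^k$ only through $\mathsf Y^k_{[i]}$. Stacking gives $\mathsf U^k_{[i]}=A\mathsf Y^k+\mathsf Z^k_{[i]}$ with $A^{\mathsf T}A=\Lambda_i^k$. Since

$$A^{\mathsf T}(I+AA^{\mathsf T})^{-1}A=I-(I+\Lambda_i^k)^{-1}=\Theta_i^k,$$

the covariance of $\mathsf X$ given $\mathsf U_{[i]}$ is $J_i^{-1}$. The sum in (2) equals

$$I(\mathsf Y;\mathsf U)=I(\mathsf X;\mathsf U)+\sum_kI(\mathsf Y^k;\mathsf U^k|\mathsf X)=\frac12\log\frac{\det J_t}{\det P}+\frac12\sum_k\log\det(I+\Lambda_t^k),$$

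and the last term is $t\mathcal Q(\Theta)$. ∎

### F. Remarks

1. Problem (3) is convex in the variables $D_i=J_i^{-1}$. The objective is convex because matrix inversion is operator convex. The support condition is linear: $D_iPv=v$ whenever the first $i$ blocks of $\mathbf Cv$ vanish.

2. Lemma 1 still holds if the observers hear all earlier messages. The probability of a transcript given the observations is then a product over $k$, so the $W^k$ stay independent given $(X,B_{[i]})$. Such feedback therefore does not lower (3).

## III. Gauss-Markov rate-distortion function

### A. Problem setup

We return to (1) and set $R_{\rm CEO}(d)=\limsup_{t\to\infty}R_t(d)$. Order the observers so that $g_1\ge\dots\ge g_K$, and write

$$g=\sum_kg_k,\qquad p(\omega)=|1-ae^{\mathrm j\omega}|^2,\qquad\bar d=a^2d+1,\qquad\rho(d)=\frac1d-\frac1{\bar d}.$$

Let $d_{\max}=1/(1-a^2)$ if $|a|<1$, and $d_{\max}=\infty$ otherwise. The function $\rho$ is a decreasing bijection from $(0,d_{\max})$ onto $(0,\infty)$. Its value is the signal-to-noise ratio at which the steady-state Kalman filter has error $d$. Unlimited rates thus give the distortion $d_{\min}=\rho^{-1}(g)$. The causal rate-distortion function of the directly observed source is $R(d)=\frac12\log(\bar d/d)$ [10].

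For a positive, continuous, even function $x(\omega)$, define $\mathsf D[x]\in(0,d_{\max})$ by

$$\phi(\mathsf D[x])=\Big\langle\frac1p\log\Big(1+\frac px\Big)\Big\rangle,\qquad\phi(d)=\int_0^d\frac{ds}{1-(1-a^2)s}. \tag{6}$$

The averaged function is read as $1/x$ where $p=0$. The functional $\mathsf D$ is strictly decreasing in $x$. It plays the role of the filtering error in noise of spectral density $1/x$.

For $0\le x<g$, let the water level $\nu(x)\in(0,g_1]$ solve $\sum_k(g_k-\nu)^+=x$. As in the one-shot problem [6], the Kuhn-Tucker conditions give

$$f(x):=\frac12\sum_k\log^+\frac{g_k}{\nu(x)}=\min_{\substack{0\le x_k<g_k\\ \sum_kx_k=x}}\ -\frac12\sum_k\log\Big(1-\frac{x_k}{g_k}\Big). \tag{7}$$

On $(0,g)$ we have $f'=1/(2\nu)$. Extended by $0$ for $x<0$ and by $+\infty$ for $x\ge g$, the function $f$ is convex and nondecreasing.

### B. Gauss-Markov rate-distortion function

For $\lambda>0$, let $x_\lambda(\omega)\in(0,g)$ solve

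$$x+\frac{x\,(p(\omega)+x)}{\nu(x)}=\lambda. \tag{8}$$

The left side increases continuously from $0$ to $\infty$. Hence $x_\lambda(\omega)$ is unique, jointly continuous, and increasing in $\lambda$. It tends uniformly to $0$ as $\lambda\downarrow0$ and to $g$ as $\lambda\uparrow\infty$. By Lemma 3 below, each $d\in(d_{\min},d_{\max})$ therefore determines a unique $\lambda$ with $\mathsf D[x_\lambda]=d$. For that $\lambda$, define

$$\underline R(d)=\Big\langle\frac12\log(p+x_\lambda)+f(x_\lambda)\Big\rangle. \tag{9}$$

**Theorem 2** (Gauss-Markov sum rate). *For every $a\in\mathbb R$, every $K$ and $g_1,\dots,g_K$, and every $d\in(d_{\min},d_{\max})$,*

$$R_{\rm CEO}(d)\ge\underline R(d).$$

*Moreover:*

*(a) If $g_1=\dots=g_K$, equality holds for all such $d$.*

*(b) If $g_1=\dots=g_\kappa>g_{\kappa+1}$, equality holds for all $d\ge\mathsf D[x_{\lambda^\circ}]$, where*

$$\lambda^\circ=x^\circ+\frac{x^\circ\bigl((1-|a|)^2+x^\circ\bigr)}{g_{\kappa+1}},\qquad x^\circ=\kappa(g_1-g_{\kappa+1}).$$

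*(c) In all cases, $R_{\rm CEO}(d)=\underline R(d)+O(d-d_{\min})$ as $d\downarrow d_{\min}$.*

*Proof.* Sections III-D and III-E. ∎

**Corollary 1** (Identical channels). *If $g_k=g/K$ for all $k$, then*

$$R_{\rm CEO}(d)=\frac12\langle\log(p+x_\lambda)\rangle-\frac K2\Big\langle\log\Big(1-\frac{x_\lambda}g\Big)\Big\rangle, \tag{10}$$

*where $\mathsf D[x_\lambda]=d$ and*

$$x_\lambda=\frac{2\lambda g}{g+\lambda+Kp+\sqrt{(g+\lambda+Kp)^2+4(K-1)\lambda g}}. \tag{11}$$

*Proof.* Here $\nu(x)=(g-x)/K$, so (8) reads $(K-1)x^2+(g+\lambda+Kp)x=\lambda g$. ∎

Two known cases are recovered. If $a=0$, then $x_\lambda=1/d-1$, and (10) is the classical Gaussian CEO sum rate. If $K=1$, then $x_\lambda=\lambda g/(g+\lambda+p)$, so that

$$1+\frac p{x_\lambda}=\Big(1+\frac pg\Big)\Big(1+\frac p\lambda\Big),\qquad\frac{p+x_\lambda}{1-x_\lambda/g}=p+\lambda.$$

With $s=\rho^{-1}(\lambda)$, the first identity gives $\phi(d)=\phi(d_{\min})+\phi(s)$, that is, $d-d_{\min}=s\,(1-(1-a^2)d_{\min})$. By the second identity and Lemma 3, (10) equals $R(s)$. This is the remote rate-distortion function of [11] and [1, Cor. 3]:

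$$R_{\rm rm}(d)=\frac12\log\frac{\bar d-d_{\min}}{d-d_{\min}}. \tag{12}$$

**Corollary 2** (Many observers). *If $g_k=g_1$ is fixed and $0<d<d_{\max}$, then*

$$\lim_{K\to\infty}R_{\rm CEO}(d)=\Big\langle\frac12\log(p+x)+\frac x{2g_1}\Big\rangle,$$

*where $x(\omega)>0$ solves $x+x(p+x)/g_1=\lambda$, and $\lambda$ is set by $\mathsf D[x]=d$.*

*Proof.* As $K\to\infty$, $\nu(x)\to g_1$ and $f(x)\to x/(2g_1)$ uniformly on bounded subsets of $[0,\infty)$. Thus $x_\lambda$ converges to the stated root, uniformly in $\omega$ and locally uniformly in $\lambda$. The limiting map from $\lambda$ to the distortion is a continuous decreasing bijection onto $(0,d_{\max})$, so the parameters $\lambda$ converge as well. ∎

To cover all channels at all distortions, consider the convex programs

$$Q_t(d)=\min\{\mathcal Q(\Theta):\mathcal D(\Theta)\le d\},\qquad Q(d)=\limsup_{t\to\infty}Q_t(d),$$

in which the $K$ chains may differ.

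**Theorem 3** (Arbitrary channels, half-bit gap). *For every $a$, $K$, $g_1,\dots,g_K$ and $d\in(d_{\min},d_{\max})$,*

$$0\le R_{\rm CEO}(d)-R(d)-Q(d)\le\frac12\log\Big(1+\frac{a^2d^2}{\bar d^{\,2}}\Big)<\frac12\log2 .$$

*Proof.* Section III-F. ∎

We now compare with [1, Th. 4]. With $s_k=\rho^{-1}(g_k)$ and $\bar d_k=a^2d_k+1$, that theorem asserts that $R_{\rm CEO}(d)$ equals

$$R(d)+\min\sum_k\frac12\log\frac{1/s_k-1/\bar d_k}{1/s_k-1/d_k}, \tag{13}$$

where the minimum is over $d_k\in[s_k,d_{\max}]$ subject to

$$\frac1d\le\frac1{d_{\min}}-\sum_k\Big(\frac1{s_k}-\frac1{d_k}\Big). \tag{14}$$

**Proposition 1.** *Let $0<|a|<1$ and $K\ge2$. As $d\uparrow d_{\max}$, $R_{\rm CEO}(d)$ tends to $0$, while (13) stays bounded away from $0$.*

*Proof.* Appendix B. ∎

### C. Estimation lemmas

**Lemma 3** (White noise). *Let $0<d<d_{\max}$ and $\alpha=ad/\bar d$. Then $|\alpha|<1$, and*

$$p+\rho(d)=\frac{\bar d}d\,|1-\alpha z|^2,\qquad\frac12\langle\log(p+\rho(d))\rangle=R(d),\qquad\mathsf D[\rho(d)]=d .$$

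**Lemma 4** (Colored noise). *Let $x$ be positive, continuous and even. Put $d=\mathsf D[x]$ and $\theta=\bar d-d>0$. There exist $\beta,\eta\in H^2$ such that*

$$|1+(z-a)\beta|^2=\theta\,\frac{p+x}x\ \ \text{a.e.},\qquad\|\beta\|^2\le\theta\Big\langle\frac1x\Big\rangle-d, \tag{15}$$

$$|1-(1-az)\eta|^2=\theta\,\frac x{p+x}\ \ \text{a.e.},\qquad\|\eta\|^2\le d-\theta\Big\langle\frac1{p+x}\Big\rangle. \tag{16}$$

Both lemmas are proved in Appendix A. The function $\eta$ describes the causal Wiener filter; closed-form filtering errors of this type are classical [16]. The function $\beta$ supplies the weight in the converse.

We also need some facts about matrices. Let $u_\omega=t^{-1/2}(e^{\mathrm ji\omega})_{i\in[t]}$, and write $A(\omega)=u_\omega^*Au_\omega$ for a symmetric $t\times t$ matrix $A$. Since $\langle u_\omega u_\omega^*\rangle=I/t$, Jensen's inequality gives, for $A\succ0$,

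$$\frac1t\log\det A=\langle u_\omega^*(\log A)u_\omega\rangle\le\langle\log A(\omega)\rangle,\qquad\frac1{A(\omega)}\le A^{-1}(\omega). \tag{17}$$

For the source (1), $\det P=\sigma_1^{-2}$ and

$$P(\omega)=\frac{t-1}t\,p(\omega)+\frac1{t\sigma_1^2}. \tag{18}$$

### D. Proof of Theorem 2: converse

*1) Proof overview.* We bound a weighted integral of the spectrum of the smoothing error, and combine that bound with Lemma 1 one frequency at a time. The weight is then chosen by Lemma 4.

Fix $R>R_{\rm CEO}(d)$. For every large $t$, take a code with sum rate at most $R$ and distortion at most $d+1/t$. Put $d_i=[D_i]_{ii}$, so that $\sum_id_i\le td+1$. Fix a real polynomial $b$, and write

$$F(z)=1+(z-a)b(z)=\sum_{r=0}^LF_rz^r,\qquad L\ge1.$$

Among the last $\lfloor\sqrt t\rfloor$ disjoint time windows of length $L$, there is one on which $\sum d_i=O(\sqrt t)$. Stop the code at the end of that window, and call the new horizon $t$ again. Along a sequence of horizons tending to infinity, we now have codes with sum rate at most $R+o(1)$ and distortion at most $d+o(1)$. Their last $L$ values of $d_i$ are $O(\sqrt t)$, and their first $L$ values are bounded by the source variances.

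*2) A weighted constraint on the smoothing error.* Let $e_i=X_i-\mathbb E[X_i|B_{[t]}]$ for $i\in[t]$, and $e_i=0$ otherwise. Let $\delta(\omega)=D_t(\omega)$. By Parseval's identity,

$$\langle|F|^2\delta\rangle=\frac1{nt}\sum_{i\in\mathbb Z}\mathbb E\Big\|\sum_rF_re_{i+r}\Big\|^2 .$$

For $1\le i\le t-L$, the $i$-th term is the error in estimating

$$\sum_rF_rX_{i+r}=X_i+\sum_rb_rV_{i+r}$$

from $B_{[t]}$. It is at most the error of the estimate from $B_{[i]}$. That error is $n(d_i+\|b\|^2)$, because $V_i,V_{i+1},\dots$ are independent of $(X_i,B_{[i]})$.

At most $2L$ other terms are nonzero, and they involve only the first and last $L$ errors. Since $\mathbb E\|e_i\|^2\le nd_i$, they contribute $o(1)$. Therefore

$$\langle|F|^2\delta\rangle\le d+\|b\|^2+o(1),\qquad\langle\delta\rangle\le d+o(1). \tag{19}$$

*3) Decoupling the frequencies.* Put $x_k(\omega)=g_k\Theta_t^k(\omega)\in[0,g_k)$. By (4) and (17),

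$$\frac1{\delta(\omega)}\le P(\omega)+\sum_kx_k(\omega).$$

By (5), (17), (7) and the monotonicity of $f$,

$$R+o(1)\ge\Big\langle\frac12\log\frac1\delta+f\Big(\frac1\delta-P(\omega)\Big)\Big\rangle. \tag{20}$$

For $q\ge0$ and $v>0$, define

$$\Psi(q,v)=\inf_{y>0}\Big\{\frac12\log y+\frac vy+f(y-q)\Big\}. \tag{21}$$

This function is nondecreasing in $v$ and is at least $\frac12\log(2v)$. It is also lower semicontinuous. Indeed, the expression in braces is jointly lower semicontinuous, and it tends to infinity as $y\to0$ or $y\to\infty$, locally uniformly in $(q,v)$.

Fix $\mu,\epsilon>0$. Add to (20) the two inequalities in (19), with weights $\mu$ and $\epsilon$. Letting $t\to\infty$, and using (18) and Fatou's lemma, we get

$$R+\mu(d+\|b\|^2)+\epsilon d\ge\big\langle\Psi(p,\mu|F|^2+\epsilon)\big\rangle. \tag{22}$$

This holds for every real polynomial $b$.

*4) Choosing the weight.* Take $\beta$ and $\theta$ from Lemma 4 with $x=x_\lambda$, and set $\mu=\lambda/(2\theta)$. Let $b\to\beta$ in $H^2$ and almost everywhere. Apply Fatou's lemma to (22), drop $\epsilon$ on the right by monotonicity, and let $\epsilon\downarrow0$. By (15),

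$$R+\frac\lambda2\Big\langle\frac1{x_\lambda}\Big\rangle\ge\Big\langle\Psi\Big(p,\frac{\lambda(p+x_\lambda)}{2x_\lambda}\Big)\Big\rangle. \tag{23}$$

The expression in braces in (21) is convex in $\log y$. For the arguments in (23), its derivative with respect to $y$ at $y=p+x_\lambda$ is

$$\frac1{2x_\lambda(p+x_\lambda)}\Big(x_\lambda-\lambda+\frac{x_\lambda(p+x_\lambda)}{\nu(x_\lambda)}\Big),$$

which vanishes by (8). That point is therefore a minimizer, and the right side of (23) equals $\underline R(d)+\frac\lambda2\langle1/x_\lambda\rangle$. Hence $R\ge\underline R(d)$. ∎

### E. Proof of Theorem 2: achievability

**Proposition 2** (Colored test channels). *Let $\mathcal A\subseteq[K]$ be nonempty. For $k\in\mathcal A$, let $x_k(\omega)\in(0,g_k)$ be continuous and even, and let $c_k$ be constants that sum to $1$. Define $\tilde x$ by $1/\tilde x=\sum_{k\in\mathcal A}c_k^2/x_k$. If $\mathsf D[\tilde x]\le d$, then*

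$$R_{\rm CEO}(d)\le\Big\langle\frac12\log\Big(p+\sum_{k\in\mathcal A}x_k\Big)-\frac12\sum_{k\in\mathcal A}\log\Big(1-\frac{x_k}{g_k}\Big)\Big\rangle. \tag{24}$$

*Proof.* We may assume $\mathsf D[\tilde x]<d$. Otherwise, multiply every $x_k$ by $1+\epsilon$ and let $\epsilon\downarrow0$ at the end.

Let $T_i(h)$ be the $i\times i$ Toeplitz matrix with symbol $h$. For $k\in\mathcal A$, let $\Theta_i^k$ be $T_i(g_k/x_k)^{-1}$ padded with zeros. For other $k$, let $\Theta_i^k=0$. These are chains: they increase with $i$ by the block inversion formula, and $\Theta_t^k\prec I$ because $g_k/x_k>1$.

*Rate.* For $h>0$, the matrix $\begin{bmatrix}T_t(h)&I\\I&T_t(1/h)\end{bmatrix}$ is a Gram matrix, so $T_t(1/h)^{-1}\preceq T_t(h)$. Consequently,

$$I-\Theta_t^k\succeq T_t(1-x_k/g_k),\qquad J_t\preceq P+T_t\Big(\sum_kx_k\Big).$$

Szegő's theorem [17] states that $\frac1t\log\det T_t(h)\to\langle\log h\rangle$ for positive continuous $h$. This bounds $\mathcal Q(\Theta)$. The function $T_t(h)(\omega)$ is a Fejér mean of $h$ and converges to $h$ uniformly. Together with (17) and (18), this bounds $\frac1t\log\det J_t$. The rate in Lemma 2 is thus at most the right side of (24) plus $o(1)$.

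*Distortion.* The matrix $J_i^{-1}$ is the covariance of $\mathsf X$ given $\{\mathsf X_r+\mathsf N_r^k:r\le i,\ k\in\mathcal A\}$. Here the $\mathsf N^k$ are independent stationary Gaussian processes with spectral densities $1/x_k$. Combining these observations with the weights $c_k$ gives $\mathsf X_r+\mathsf N_r$, where $\mathsf N$ has spectral density $1/\tilde x$.

For a real polynomial $h$, let $G=1-(1-az)h$. For $i>\deg h+1$,

$$\mathsf X_i-\sum_rG_r(\mathsf X_{i-r}+\mathsf N_{i-r})=\sum_rh_r\mathsf V_{i-r-1}-\sum_rG_r\mathsf N_{i-r}.$$

The variance of this error is $\|h\|^2+\langle|G|^2/\tilde x\rangle$, which is continuous in $h\in H^2$. By (16), it is at most $\mathsf D[\tilde x]$ when $h$ is the function $\eta$ associated with $\tilde x$. Some polynomial $h$ therefore makes it smaller than $d$. Hence $\mathcal D(\Theta)\le d$ for all large $t$, and Lemma 2 applies. ∎

*Parts (a) and (b).* In case (a), put $\kappa=K$. In case (b), $\lambda\le\lambda^\circ$ and $p\ge(1-|a|)^2$, so (8) gives $x_\lambda\le x^\circ$, that is, $\nu(x_\lambda)\ge g_{\kappa+1}$. In both cases,

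$$f(x_\lambda)=-\frac\kappa2\log\Big(1-\frac{x_\lambda}{\kappa g_1}\Big).$$

Apply Proposition 2 with $\mathcal A=[\kappa]$, $x_k=x_\lambda/\kappa$ and $c_k=1/\kappa$. Then $\tilde x=x_\lambda$, and the right side of (24) is $\underline R(d)$.

*Part (c).* As $\lambda\to\infty$, (8) shows that $\nu=\nu(x_\lambda)$ is of exact order $1/\lambda$, uniformly in $\omega$. For large $\lambda$ we thus have $\nu<g_K$ and $x_\lambda=g-K\nu$. Take $\mathcal A=[K]$ and

$$c_k=\frac{g_k}g,\qquad\frac1{x_k}=\frac1{g_k}+\frac w{g_k^2},\qquad w=\frac{g\nu}{x_\lambda}.$$

Then $1/\tilde x=1/g+Kw/g^2=1/x_\lambda$. Also,

$$g_k-x_k=\frac{g_kw}{g_k+w}=\nu\,\bigl(1+O(1/\lambda)\bigr),$$

so the right side of (24) is $\underline R(d)+O(1/\lambda)$. Finally, by (6),

$$\phi(d)-\phi(d_{\min})=\Big\langle\int_{x_\lambda}^g\frac{dy}{y(p+y)}\Big\rangle\ge\Big\langle\frac{K\nu}{g(p+g)}\Big\rangle .$$

Hence $1/\lambda=O(d-d_{\min})$. ∎

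### F. Proof of Theorem 3

*1) Lower bound.* Consider a code with distortion at most $d'=d+\gamma$, and put $d_i=[D_i]_{ii}$. All eigenvalues of $D_i^{-1}D_{i-1}$ are at least $1$, and the largest is at least $[D_{i-1}]_{ii}/d_i$. Thus $\det D_{i-1}/\det D_i\ge[D_{i-1}]_{ii}/d_i$. Moreover, $[D_0]_{11}=\sigma_1^2$, and $[D_{i-1}]_{ii}=a^2d_{i-1}+1$ for $i\ge2$. Therefore

$$-\log\det(PD_t)\ge\sum_{i=1}^t\log\Big(a^2+\frac1{d_i}\Big)+\log\frac{\sigma_1^2}{a^2d_t+1}\ge t\log\Big(a^2+\frac1{d'}\Big)+\log\frac{\sigma_1^2}{a^2td'+1}.$$

The last step uses that $\log(a^2+1/s)$ is convex and decreasing in $s$.

By (4), the chains of the code satisfy $\mathcal D(\Theta)\le d'$, so $\mathcal Q(\Theta)\ge Q_t(d')$. Insert both bounds into (5). Letting $\gamma\downarrow0$, by compactness, and then $t\to\infty$ gives $R_{\rm CEO}(d)\ge R(d)+Q(d)$.

*2) Upper bound.* Fix $s\in(\rho(d),g)$. Call a family of chains *white* if $g_k\Theta_i^k$ is $\tau_k$ times the projection onto the first $i$ coordinates, where $\sum_k\tau_k=s$. For such a family, $[J_i^{-1}]_{ii}$ is the Kalman filtering error at signal-to-noise ratio $s$, which tends to $\rho^{-1}(s)<d$. So all white families are feasible once $t$ is large.

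For such $t$, take a minimizer for $Q_t(d)$ and put $\tau_k'=\frac{g_k}t\operatorname{tr}\Theta_t^k$. If $\sum_k\tau_k'>s$, replace it by the white family with $\tau_k=s\tau_k'/\sum_{k'}\tau_{k'}'$. By Jensen's inequality, this does not increase $\mathcal Q$. Hence some minimizer satisfies

$$\frac1t\operatorname{tr}J_t\le\frac1t\operatorname{tr}P+s=\langle p\rangle+s+o(1).$$

Apply Lemma 2 to it, using $\frac1t\log\det J_t\le\log(\frac1t\operatorname{tr}J_t)$. Letting $t\to\infty$ and then $s\downarrow\rho(d)$ gives

$$R_{\rm CEO}(d)\le Q(d)+\frac12\log\langle p+\rho(d)\rangle .$$

By Lemma 3, $\langle p+\rho(d)\rangle=(\bar d/d)(1+\alpha^2)$ with $|\alpha|<1$. ∎

## IV. Loss due to isolated observers

Observers that pool their data act as one observer with signal-to-noise ratio $g$. Their minimum rate is $R_{\rm rm}(d)$ in (12). Let $R_{\rm sym}(d)$ denote (10), the sum rate of $K$ identical isolated observers with the same total $g$.

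**Theorem 4** (Rate loss). *For arbitrary channels and every $d\in(d_{\min},d_{\max})$,*

$$R_{\rm CEO}(d)\le R_{\rm sym}(d)\le R_{\rm rm}(d)+(K-1)\bigl(R_{\rm rm}(d)-R(d)\bigr).$$

*The second inequality is strict if $a\ne0$ and $K\ge2$.*

The inequality between the outer terms was stated in [1, Th. 5] for a restricted range of $d$, with equality claimed for identical channels. Theorem 4 confirms that identical channels are the worst case, but shows that equality fails in the presence of memory.

*Proof.* For $N\ge0$, write

$$\mathsf R_N[x]=\Big\langle\frac12\log(p+x)-\frac N2\log\Big(1-\frac xg\Big)\Big\rangle .$$

Let $x(\omega)\in(0,g)$ be continuous and even, with $\mathsf D[x]=d$. Proposition 2 with $c_k=g_k/g$ and $x_k=c_kx$ gives

$$R_{\rm CEO}(d)\le\mathsf R_K[x]. \tag{25}$$

Choosing $x$ as in (11) proves the first inequality.

For the second, apply (25) to identical channels and choose the single-observer solution $x=\lambda g/(g+\lambda+p)$ with $\mathsf D[x]=d$. Since $\mathsf R_1[x]=R_{\rm rm}(d)$,

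$$R_{\rm sym}(d)\le\mathsf R_K[x]=KR_{\rm rm}(d)-(K-1)\mathsf R_0[x].$$

It remains to compare $\mathsf R_0[x]$ with $R(d)$. At each frequency, the function

$$y\mapsto\log(p+y)+\frac{\rho(d)}p\log\Big(1+\frac py\Big)$$

has derivative $\frac{y-\rho(d)}{y(p+y)}$, so its unique minimizer is $y=\rho(d)$. Average over $\omega$ and use $\mathsf D[x]=\mathsf D[\rho(d)]$. This gives $\mathsf R_0[x]\ge\mathsf R_0[\rho(d)]=R(d)$. If $a\ne0$, then $x$ is not constant, and the inequality is strict. ∎

## V. Conclusion

We have determined the causal Gaussian CEO sum rate for identical observers, as a convex program at a finite horizon (Theorem 1) and explicitly for the Gauss-Markov source (Corollary 1). For unequal channels, Theorem 2 is exact above a distortion threshold and asymptotically tight at high resolution, and Theorem 3 leaves a gap of less than half a bit everywhere. These results replace [1, Th. 4].

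The exact sum rate for unequal channels below the threshold remains open, as does the full rate region. The obstacle in the first problem is that (7) divides $x_\lambda$ among the observers in proportions that vary with frequency, whereas the causal decoder in Proposition 2 combines them with fixed weights.

## Appendix A. Proofs of the estimation lemmas

For positive, continuous, even $x$, define the outer function

$$S(z)=\exp\Big(\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{\mathrm j\omega}+z}{e^{\mathrm j\omega}-z}\,\log\Big(1+\frac{p(\omega)}{x(\omega)}\Big)d\omega\Big),\qquad|z|<1 .$$

Both $S$ and $1/S$ are bounded and analytic, and both are positive on $(-1,1)$. On the unit circle, $|S|^2=1+p/x$ almost everywhere.

Suppose $|a|\ne1$. Let $\zeta=a$ if $|a|<1$, and $\zeta=1/a$ if $|a|>1$. Then $|1-a^2|/p$ is the Poisson kernel at $\zeta$. With $d=\mathsf D[x]$ and $\theta=1-(1-a^2)d$, (6) gives

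$$S(\zeta)^2=e^{|1-a^2|\phi(d)}=\begin{cases}1/\theta,&|a|<1,\\ \theta,&|a|>1.\end{cases} \tag{26}$$

*Proof of Lemma 3.* Since $\bar d>d$ and $\bar d>a^2d$, we have $|\alpha|<1$. The factorization follows by expanding both sides. It gives the second identity because $\langle\log|1-\alpha z|\rangle=0$.

For $x=\rho(d)$, the factorization also gives $S(z)=(\bar d-adz)/\sqrt{\bar d-d}$. Thus $S(\zeta)^2$ equals $1/(\bar d-d)$ if $|a|<1$, and $\bar d-d$ if $|a|>1$. Comparing with (26) yields $\mathsf D[\rho(d)]=d$. The case $|a|=1$ follows by continuity in $a$. ∎

*Proof of Lemma 4.* Define

$$F=\sqrt\theta\,S,\qquad G=\frac{\sqrt\theta}S,\qquad\beta=\frac{F-1}{z-a},\qquad\eta=\frac{1-G}{1-az}.$$

The modulus identities in (15) and (16) are immediate.

First let $|a|\ne1$. By (26), the pair $(F(\zeta),G(\zeta))$ equals $(1,\theta)$ if $|a|<1$, and $(\theta,1)$ if $|a|>1$. In either case, any singularity of $\beta$ or $\eta$ in the disc is removable, so $\beta,\eta\in H^2$. On the circle,

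$$\frac{|F|^2}p=\frac\theta p+\frac\theta x,\qquad\frac{|G|^2}p=\frac\theta p-\frac\theta{p+x}.$$

The Poisson formula now gives

$$\|\beta\|^2=\Big\langle\frac{|F|^2-2\operatorname{Re}F+1}p\Big\rangle=\theta\Big\langle\frac1x\Big\rangle+\frac{\theta+1-2F(\zeta)}{|1-a^2|}=\theta\Big\langle\frac1x\Big\rangle-d,$$

$$\|\eta\|^2=\Big\langle\frac{|G|^2-2\operatorname{Re}G+1}p\Big\rangle=-\theta\Big\langle\frac1{p+x}\Big\rangle+\frac{\theta+1-2G(\zeta)}{|1-a^2|}=d-\theta\Big\langle\frac1{p+x}\Big\rangle.$$

If $|a|=1$, apply this construction with $ra$ in place of $a$ and the same $x$, and let $r\uparrow1$. The functions $p$ converge uniformly, the numbers $d$ and $\theta$ converge, and $S,\beta,\eta$ converge locally uniformly in the open disc. Hence the Taylor coefficients of $\beta$ and $\eta$ converge. Fatou's lemma, applied to the sums of their squares, gives $\beta,\eta\in H^2$ and the two norm bounds. ∎

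## Appendix B. Proof of Proposition 1

Taking the constant $x=\rho(d)$ in (25) gives

$$R_{\rm CEO}(d)\le R(d)-\frac K2\log\Big(1-\frac{\rho(d)}g\Big),$$

which tends to $0$ as $d\uparrow d_{\max}$.

For $x>0$, put $\psi(x)=1/\rho^{-1}(x)-1/d_{\max}$. This function is increasing, and the definition of $\rho$ gives

$$x=\psi(x)\Big(1-\frac{a^2}{1+\psi(x)}\Big). \tag{27}$$

Since $a\ne0$, the ratio $\psi(x)/x$ is strictly decreasing. As $K\ge2$, it follows that

$$\Delta:=\sum_k\psi(g_k)-\psi(g)>0 .$$

(The fusion rule [1, Lemma 3], applied to the Kalman estimates as in [1], would give $\Delta=0$.)

Constraint (14) can be written as

$$\sum_k\Big(\frac1{d_k}-\frac1{d_{\max}}\Big)\ge\frac1d-\frac1{d_{\max}}+\Delta .$$

So some $k$ has $1/d_k-1/d_{\max}\ge\Delta/K$, and then (27) gives $\rho(d_k)\ge(1-a^2)\Delta/K$. All terms in (13) are nonnegative, and the term of this observer is

$$\frac12\log\Big(1+\frac{\rho(d_k)}{1/s_k-1/d_k}\Big)\ge\frac12\log\Big(1+\frac{(1-a^2)\,s_1\Delta}K\Big),$$

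because $s_k\ge s_1$. This bound is positive and does not depend on $d$. ∎
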